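\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\ms}{\mathscr}
\newcommand{\mr}{\mathrm}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\nv}{\mathrm{nv}}
\newcommand{\tm}{\mathrm{t}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
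\DeclareMathOperator{\dep}{dep}
\numberwithin{equation}{section}

\begin{document}

\title{On the depth of characters of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solleveld and Xu proved that several definitions of ``depth zero'' agree for
characters of a reductive $p$-adic group. We prove this in every depth, for all
smooth characters of all connected reductive groups, using the minimal congruent
filtration. For the original filtration of Moy and Prasad the statement is false,
and we determine the tame groups for which it fails over a tame extension.
We also give sharp bounds for the depth of the Langlands parameter of a character,
and decide exactly when the two depths coincide. Finally, we show that every
homomorphism of reductive groups respects the filtrations at suitable points of
the buildings.
\end{abstract}

\maketitle

\section{Introduction}

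Let $F$ be a non-archimedean local field of residual characteristic $p$, with Weil
group $\mb W_F$, inertia group $\mb I_F$ and wild inertia group $\mb P_F$. Let $\mc G$
be a connected reductive $F$-group and $\mc G_\Sc$ the simply connected cover of its
derived group. We write $G = \mc G(F)$, and similarly for other groups. All characters
of such groups are assumed to be smooth. The depth of a character of $G$ can be
measured on parahoric subgroups, on maximal tori, or on its Langlands parameter. In
depth zero the first two methods were compared by Solleveld and Xu.

\begin{thm}\label{thm:SX} \textup{\cite[Theorem 1.4]{SoXu}} \\
Let $\chi$ be a character of $G$ that kills the image of $G_\Sc$. Then $\chi$ has
depth zero on all maximal tori if and only if it has depth zero on one maximal torus
containing a maximal unramified torus. These conditions hold if and only if $\chi$
kills the pro-unipotent radical of every parahoric subgroup, or equivalently of one
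Iwahori subgroup.
\end{thm}

Our aim is to carry out the comparison in all depths. In positive depth a wildly
ramified torus has more than one natural filtration. We use Yu's \emph{minimal
congruent filtration} $T_r$ \cite{Yu2}, and the groups $G_{x,r}$ built from it, as in
\cite[Chapter 13]{KaPr}. Here $x$ lies in the reduced building $\mc B(\mc G,F)$. If
$\mc G$ is tame, that is, split over a tamely ramified extension, then the $G_{x,r}$
are the groups of \cite{MoPr}. For a character $\chi$ of $G$, and for a class
$\varphi \in H^1(\mb W_F,A)$ with $A$ a complex diagonalizable group, we put
\begin{align*}
\dep(\chi) &= \inf \{ r>0 : G_{x,r} \subset \ker(\chi) \text{ for some } x \},\\
\dep(\varphi) &= \inf \{ r>0 : \varphi \text{ is trivial in } H^1(\mb W_F^r,A) \},
\end{align*}
where $\mb W_F^r$ is the ramification subgroup in the upper numbering. We denote by
$\bar\varphi$ the image of $\varphi$ in $H^1(\mb W_F, A_{\mb P_F})$, the subscript
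meaning coinvariants.

We begin with the local Langlands correspondence (LLC) for an $F$-torus $\mc T$. It
is a functorial isomorphism $\chi \mapsto \varphi_\chi$ from $\Hom(T,\C^\times)$ to
$H^1(\mb W_F,T^\vee)$ \cite{Lan,Yu1}. It preserves depths if $\mc T$ is tame
\cite[Theorem 7.10]{Yu1}, and it always preserves depth zero
\cite[Proposition 1.3]{SoXu}. For a finite Galois extension $E/F$ with Herbrand
function $\phi_{E/F}$, put $\Phi_{E/F}(r) = \phi_{E/F}(e(E/F)\, r)$. If
$\mc T = \Res_{E/F}\mathbb G_m$, then $\dep(\varphi_\chi) = \Phi_{E/F}(\dep \chi)$
\cite{MiPa,AuPl}. We show that tame tori and these Weil restrictions are the two
extreme cases.

\begin{thm}[see Theorem \ref{thm:tori}]\label{thm:A} \ \\
Let $\mc T$ be an $F$-torus that splits over $E$. Every character $\chi$ of $T$ satisfies
\[
\dep(\bar\varphi_\chi) \leq \dep(\chi) \leq \dep(\varphi_\chi) \leq \Phi_{E/F}(\dep \chi).
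\]
Moreover $\dep(\chi) = \dep(\varphi_\chi)$ if and only if
$\dep(\bar\varphi_\chi) = \dep(\varphi_\chi)$.
\end{thm}

A different approach to wild tori, through a modified depth for parameters, is
proposed in \cite{Mis}. We do not use it, see Remark \ref{rem:induced}.

Our main result concerns reductive groups. A torus is \emph{weakly induced} if
$\mb P_F$ permutes a basis of its cocharacter lattice. For a maximal $F$-torus
$\mc T \subset \mc G$, let $\mc T_\Sc$ be its preimage in $\mc G_\Sc$. If $\mc T$ lies
in a Borel subgroup defined over a tame extension, then $\mb P_F$ permutes the simple
coroots, so $\mc T_\Sc$ is weakly induced. This covers all tame maximal tori, and all
maximal tori that contain a maximal unramified torus.

\begin{thm}[see Theorem \ref{thm:main}]\label{thm:B} \ \\
Let $\chi$ be any character of $G$ and let $r \in \R_{\geq 0}$. The following are
equivalent:
\begin{enumerate}[(i)]
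\item $\dep(\chi|_T) \leq r$ for every maximal $F$-torus $\mc T \subset \mc G$,
\item $\dep(\chi|_T) \leq r$ for one maximal $F$-torus $\mc T$ with $\mc T_\Sc$ weakly
induced,
\item $G_{x,r+} \subset \ker(\chi)$ for every $x \in \mc B(\mc G,F)$,
\item $G_{x,r+} \subset \ker(\chi)$ for one $x \in \mc B(\mc G,F)$.
\end{enumerate}
\end{thm}

Even for $r=0$ this is stronger than Theorem \ref{thm:SX}: nothing is assumed about
$G_\Sc$, more tori are allowed in (ii), and any parahoric subgroup is allowed in (iv).
For tame groups, depths of characters were studied earlier in \cite[\S 3.5]{Kal} and
\cite[\S 2.4]{DaFi}. Note that (i) can involve wild tori even when $\mc G$ is split.

The choice of filtration in Theorem \ref{thm:B} matters. With the original filtration
of Moy and Prasad on tori, (iii) does not imply (i) for $\mr{PGL}_2(\Q_2)$ and $r=1$.
For a tame group $\mc G$, that version of the theorem holds over all finite tame
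extensions of $F$ if and only if $p \nmid |\pi_1(\mc G_\der)|$
(Proposition \ref{prop:std}).

Next we turn to the Galois side. Let $G/G_\Sc$ be the cokernel of $G_\Sc \to G$.
Langlands' homomorphism \cite[\S 10.2]{Bor}
\begin{equation}\label{eq:Langlands}
H^1(\mb W_F, Z(G^\vee)) \to \Hom(G/G_\Sc,\C^\times) :\; \varphi \mapsto \chi_\varphi
\end{equation}
is bijective \cite[Theorem 3.1]{SoXu}. We write $\pi_1(\mc G) = X^*(Z(G^\vee))$.

\begin{thm}[see Theorem \ref{thm:Galois}]\label{thm:C} \ \\
Theorem \ref{thm:A} also holds for \eqref{eq:Langlands}, for any $E$ such that
$\mb W_E$ acts trivially on $Z(G^\vee)$. In particular the depth-zero characters of
$G/G_\Sc$ correspond to $H^1(\mb W_F/\mb P_F, Z(G^\vee)^{\mb P_F})$. The bijection
\eqref{eq:Langlands} preserves all depths if and only if $\mb P_F$ acts trivially on
$\pi_1(\mc G) \otimes \Z_p$.
\end{thm}

The description in depth zero was proved for tame groups in \cite[Lemma 3.2]{SoXu}.
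For tori, the last assertion is a converse to Yu's theorem. We use these results to
find the best possible form of condition (ii). Theorem \ref{thm:test} determines all
maximal tori that detect depth zero, for every $\mc G$. It also determines all maximal
tori that detect every depth, provided that $\mb P_F$ acts trivially on
$\pi_1(\mc G)\otimes\Z_p$. Without that proviso we only have the sufficient condition
in Theorem \ref{thm:B}.

Finally, the implication (iii) $\Rightarrow$ (i) reflects a property of the
filtrations themselves.

\begin{thm}[see Theorem \ref{thm:funct}]\label{thm:D} \ \\
Let $f : \mc H \to \mc G$ be a homomorphism of connected reductive $F$-groups. For
every $y \in \mc B(\mc H,F)$ there exists $x \in \mc B(\mc G,F)$ such that
$f(H_{y,r}) \subset G_{x,r}$ for all $r \geq 0$. In particular, for every $F$-torus
$\mc T \subset \mc G$ there exists $x$ with $T_r \subset G_{x,r}$ for all $r \geq 0$.
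\end{thm}

\section{Filtrations of tori}

Let $v$ be the valuation on a separable closure $F_s$ with $v(F^\times) = \Z$. We
index all filtrations by means of $v$, also over extensions of $F$. Thus
$E_r^\times = \{y \in E^\times : v(y-1) \geq r\}$ for $r>0$. A subscript $r+$ denotes
the union over all $s>r$. Let $K$ be the maximal unramified extension of $F$, let
$\mf o$ be its ring of integers and let $\varpi$ be a uniformizer of $F$. For
$p \nmid e$ we write $K_e$ for the unique extension of $K$ of degree $e$.

A torus is \emph{induced} if its cocharacter lattice is a permutation lattice. So a
torus is weakly induced if and only if it is induced over some $K_e$. A lattice $Q$
with an action of a finite group $\Gamma$ is \emph{coflasque} if $H^1(\Delta,Q)=0$ for
all subgroups $\Delta \subset \Gamma$. Permutation lattices are coflasque. The next
lemma is standard, see \cite{CoSa,CoTh}.

\begin{lem}\label{lem:lattices}
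Let $M$ be a finitely generated $\Z[\Gamma]$-module.
\enuma{
\item There is a surjection from a permutation lattice to $M$ with coflasque kernel.
\item If $M' \to M$ is a surjection with coflasque kernel, then every map from a
permutation lattice to $M$ lifts to $M'$.
\item There is a surjection from a $\Gamma$-lattice to $M$ whose kernel is a
permutation lattice.
}
\end{lem}
\begin{proof}
For (a), map a sum $\Lambda$ of lattices $\Z[\Gamma/\Delta]$ to $M$ in such a way that
$\Lambda^\Delta \to M^\Delta$ is onto for all $\Delta$. Its kernel $Q$ is coflasque.
Part (b) holds because $M'^\Delta \to M^\Delta$ is onto for all $\Delta$. For (c), push
out $0 \to Q \to \Lambda \to M \to 0$ along an embedding of $Q$ in a free
$\Z[\Gamma]$-module with torsion-free cokernel.
\end{proof}

The $n$-th congruence subgroup of a smooth affine $\mf o$-group scheme $\ms X$ is the
kernel of $\ms X(\mf o) \to \ms X(\mf o/\varpi^n)$. We will often use the extension
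principle \cite[\S 2.3]{Yu2}:
\begin{enumerate}
\item[(E)] Let $\ms X,\ms Y$ be smooth affine $\mf o$-group schemes. A homomorphism of
their generic fibres that maps $\ms X(\mf o)$ into $\ms Y(\mf o)$ extends to
$\ms X \to \ms Y$. Hence it respects the Lie algebras and the $n$-th congruence
subgroups.
\end{enumerate}

For a torus $\mc T$ over an extension $L$ of $F$ and for $r>0$, put
\[
\mc T(L)_r^\nv = \{ t \in \mc T(L) : v(\lambda(t)-1) \geq r \text{ for all }
\lambda \in X^*(\mc T) \}.
\]
We recall the minimal congruent filtration of a $K$-torus $\mc T$ from
\cite[\S 5]{Yu2} and \cite[\S B.10]{KaPr}. Let $\ms T_0$ be the connected N\'eron
model, let $\mc T(K)_0 = \ms T_0(\mf o)$, and let $\mc T(K)_1$ be its first congruence
subgroup. For $0<r<1$, the group $\mc T(K)_r$ is generated by $\mc T(K)_1$ and the
images of $\mc R(K)_r^\nv$ under all $K$-homomorphisms from induced $K$-tori $\mc R$ to
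$\mc T$. For $0 \leq r \leq 1$, the quotient $\mc T(K)_r/\mc T(K)_1$ is the group of
points of a smooth connected subgroup $\mathsf T_r$ of the special fibre of $\ms T_0$.
Let $\ms T_r$ be the dilatation of $\ms T_0$ along $\mathsf T_r$. Then
$\ms T_r(\mf o) = \mc T(K)_r$, and $\mc T(K)_{r+n}$ is defined as the $n$-th congruence
subgroup of $\ms T_r$. The lattices $\mf t_r = \mr{Lie}(\ms T_r)$ satisfy
\begin{equation}\label{eq:Lie}
\mf t_1 = \varpi \mf t_0 \quad \text{and} \quad
\mr{length}(\mf t_r/\mf t_1) = \dim \mathsf T_r \qquad (0 \leq r \leq 1).
\end{equation}
If $\mc T$ is defined over $F$, then $T_r = T \cap \mc T(K)_r$. The group $T_{0+}$ is
the pro-$p$ radical of the parahoric subgroup $T_0$. For $r>0$ the following hold.
\begin{enumerate}
\item[(T1)] $\mc T(K)_r$ is functorial in $\mc T$ \cite[Proposition B.10.10]{KaPr}.
\item[(T2)] $\mc T(K)_r \subset \mc T(K)_r^\nv$, with equality if $\mc T$ is weakly
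induced \cite[\S B.6 and Corollary B.10.13]{KaPr}.
\item[(T3)] The jumps are discrete, and $\mc T(K)_{r-\epsilon} = \mc T(K)_r$ for small
$\epsilon>0$.
\item[(T4)] $H^1(\Gal(K/F),\mc T(K)_r) = 1$ for an $F$-torus $\mc T$
\cite[Proposition 13.8.1]{KaPr}.
\end{enumerate}
To see (T3), note that Lemma \ref{lem:lattices}(a,b) provides a single homomorphism
$\rho : \mc R \to \mc T$ from an induced $K$-torus through which all others factor.
Hence
\begin{equation}\label{eq:gen}
\mc T(K)_r = \mc T(K)_1 \, \rho(\mc R(K)_r) \qquad (0<r\leq 1).
\end{equation}

For tame tori the next result is in \cite[\S 3.1]{Kal}. The first step of the proof
is a familiar argument with N\'eron models, compare \cite[\S 10.1]{BLR}.

\begin{prop}\label{prop:exact}
Let $1 \to \mc D \to \tilde{\mc T} \xrightarrow{q} \mc T \to 1$ be an exact sequence
of $K$-tori, with $\mc D$ weakly induced. For all $r>0$ the sequence
\begin{equation}\label{eq:exact}
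1 \to \mc D(K)_r \to \tilde{\mc T}(K)_r \to \mc T(K)_r \to 1
\end{equation}
is exact. If the given sequence is defined over $F$, then $q(\tilde T_r) = T_r$.
\end{prop}
\begin{proof}
By (T1) and (T2), $\mc D(K) \cap \tilde{\mc T}(K)_r = \mc D(K)_r$. The last claim
follows from \eqref{eq:exact} and (T4). So only the surjectivity in \eqref{eq:exact}
needs proof.

First suppose that $\mc D = \prod_j \Res_{E_j/K} \mathbb G_m$. Let $\mc O$ be the local
ring of $\ms T_0$ at the identity of its special fibre. The rings
$\mc O \otimes_{\mf o} \mf o_{E_j}$ are regular and local, so
\[
H^1(\mc O[1/\varpi], \mc D) = \prod\nolimits_j \mr{Pic}(\mc O \otimes_{\mf o} E_j) = 0 .
\]
Hence the $\mc D$-torsor $q$ has a section over the generic fibre of an open
neighbourhood $\ms U \subset \ms T_0$ of that point. We may assume that the section
sends $1$ to $1$. By the N\'eron mapping property it extends to $\ms U$, and after
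shrinking $\ms U$ it takes values in $\tilde{\ms T}_0$. Therefore
$dq(\tilde{\mf t}_0) = \mf t_0$, and \eqref{eq:exact} is exact for $r=1$. By Lemma
\ref{lem:lattices}(b), homomorphisms from induced tori to $\mc T$ lift to
$\tilde{\mc T}$. So \eqref{eq:exact} is exact for $0<r\leq 1$, and consequently
\begin{equation}\label{eq:dim}
\dim \tilde{\mathsf T}_r = \dim \mathsf D_r + \dim \mathsf T_r \qquad (0<r\leq 1).
\end{equation}
For an induced torus, the Lie algebra of the $r$-th model consists of the $X$ with
$v(d\lambda(X)) \geq r$ for all characters $\lambda$. Embedding $\tilde{\mc T}$ in an
induced torus and applying (E), we deduce that
$\mr{Lie}(\mc D) \cap \tilde{\mf t}_r = \mf d_r$. Now \eqref{eq:Lie} and
\eqref{eq:dim} give
\[
\mr{length}\big(dq(\tilde{\mf t}_r)/\mf t_1\big) =
\dim \tilde{\mathsf T}_r - \dim \mathsf D_r = \mr{length}(\mf t_r/\mf t_1).
\]
Thus $dq(\tilde{\mf t}_r) = \mf t_r$, and $\tilde{\ms T}_r \to \ms T_r$ is smooth along
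the identity section. By Hensel's lemma it is surjective on $n$-th congruence
subgroups for all $n \geq 1$. This proves \eqref{eq:exact} for all $r>0$.

In general, choose $e$ such that $\mc D$ is induced over $K_e$. Then
$\mc D' = \Res_{K_e/K}\mc D$ is induced over $K$. The inclusion $\mc D \to \mc D'$
followed by the norm $N : \mc D' \to \mc D$ is the $e$-th power map. Let
$\tilde{\mc T}'$ be the pushout of $\tilde{\mc T}$ along $\mc D \to \mc D'$. The
formula $(t,d) \mapsto t^e N(d)$ defines a homomorphism
$\tilde{\mc T}' \to \tilde{\mc T}$ that covers the $e$-th power map of $\mc T$. By the
first case, $q(\tilde{\mc T}(K)_r)$ contains all $e$-th powers in $\mc T(K)_r$. Since
$\mc T(K)_r$ is a union of pro-$p$ groups, every element is such a power.
\end{proof}

Let $\mc T^\tm$ be the maximal tame subtorus of $\mc T$. Its cocharacter lattice is
$X_*(\mc T)^{\mb P_F}$, so its dual group is $(T^\vee)_{\mb P_F}$.

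\begin{lem}\label{lem:tame}
If $\lambda \in X^*(\mc T)$ is trivial on $\mc T^\tm$, then $v(\lambda(t)-1)>r$ for
all $r \geq 0$ and $t \in \mc T(K)_r$.
\end{lem}
\begin{proof}
We may replace $\mc T$ by $\mc T/\mc T^\tm$, so that $X^*(\mc T)^{\mb P_F}=0$. Let
$\rho : \mc R \to \mc T$ be as in \eqref{eq:gen}, let $L/K$ be a finite Galois
extension that splits $\mc R$ and $\mc T$, and let $\Pi$ be the image of $\mb P_F$ in
$\Gal(L/K)$. Then $\sum_{\sigma\in\Pi} \sigma\lambda = 0$ for all $\lambda$.

For $t \in \mc T(K)_0$, the unit $\lambda(t)$ satisfies
$\prod_{\sigma\in\Pi}\sigma(\lambda(t)) = 1$. Its residue class is therefore a root of
unity of $p$-power order, hence equal to $1$. This settles $r=0$.

Let $0<r<1$. As $X^*(\mc R)$ is a permutation lattice, $\lambda\circ\rho$ is a sum of
terms $\sigma\mu-\mu$ with $\sigma\in\Pi$. Since $\Pi$ acts trivially on
$L_r^\times/L_{r+}^\times$, we get $\lambda(\rho(\mc R(K)_r)) \subset L^\times_{r+}$.
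By \eqref{eq:gen} and (T2) this settles $0<r<1$.

Embed $\mc T$ in an induced torus $\mc R'$. For $0\leq r<1$ we have shown that
$\mc T(K)_r \subset \mc R'(K)_s$ for some $s \in (r,1)$. By (E),
$\mc T(K)_{r+n} \subset \mc R'(K)_{s+n}$ for all $n \geq 1$.
\end{proof}

\section{Depths in the LLC for tori}

Let $E/F'$ be a Galois extension with group $\Gamma$, both fields being finite over
$F$. Put $i(\sigma) = v(\sigma(\varpi_E)/\varpi_E - 1)$ for $\sigma$ in the inertia
subgroup of $\Gamma$, and $i(\sigma)=0$ for other $\sigma$. We use the normalization of
\cite{CDT}:
\[
\Phi_{E/F'}(\ell) = \sum\nolimits_{\sigma\in\Gamma} \min(i(\sigma),\ell), \qquad
\Gamma^{\Phi_{E/F'}(\ell)} = \{\sigma : i(\sigma)\geq \ell\} \quad (\ell>0).
\]
For $F'=F$ this gives the function from the introduction and the usual upper numbering
\cite[IV.3]{Ser}. The functions $\Phi$ are transitive in towers, and class field theory
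matches $\mb W_{F'}^s$ with $F'^\times_s$.

The Weil group acts on all our complex diagonalizable groups through a finite quotient.
A continuous cocycle of a compact subgroup of $\mb W_F$ then factors through a finite
quotient. In particular $\dep(\varphi)=0$ if and only if $\varphi$ is trivial on
$\mb P_F$.

\begin{lem}\label{lem:inj}
Let $1 \to A \to B \to D^\vee \to 1$ be an exact sequence of complex diagonalizable
groups, on which a compact group $\mb N$ acts through a finite quotient. If $D^\vee$ is
a torus and $\mb N$ permutes a basis of $X^*(D^\vee)$, then
$H^1(\mb N,A) \to H^1(\mb N,B)$ is injective.
\end{lem}
\begin{proof}
The group $(D^\vee)^{\mb N}$ is a torus, hence divisible. So it is the image of the
norm map of the finite quotient. It follows that $B^{\mb N} \to (D^\vee)^{\mb N}$ is
onto.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\mc T$ be an $F$-torus that splits over a finite Galois extension $E/F$, and let
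$\ell>0$. If a character $\chi$ of $T$ is trivial on $T_\ell$, then $\varphi_\chi$ is
trivial on $\mb W_F^{\Phi_{E/F}(\ell)}$.
\end{prop}
\begin{proof}
Put $\Delta = \{\sigma \in \Gal(E/F) : i(\sigma)\geq\ell\}$, $F' = E^\Delta$ and
$s = \Phi_{E/F'}(\ell) = |\Delta|\,\ell$. Then
$\mb W_F^{\Phi_{E/F}(\ell)} = \mb W_{F'}^s$. Write $L = EK$ and $K'=F'K$, so that
$\Gal(L/K')=\Delta$. By \cite[Proposition 2.1]{SoXu}, the character
$\chi' = \chi\circ N_{F'/F}$ of $\mc T(F')$ has parameter
$\varphi_\chi|_{\mb W_{F'}}$. It is trivial on
\begin{equation}\label{eq:norms}
\mc T(F') \cap N_{L/K'}\big(\mc T(L)_\ell^\nv\big).
\end{equation}
Indeed, for $t$ in this group $N_{K'/K}(t)$ lies in $N_{L/K}(\mc T(L)^\nv_\ell)$. That
is contained in $\mc T(K)_\ell$ by (T1) and (T2), because $\Res_{L/K}\mc T$ is induced.
Finally $N_{F'/F}(t)$ is a product of $\Gal(K/F)$-conjugates of $N_{K'/K}(t)$, so it
lies in $T_\ell$.

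Let $X = X_*(\mc T)$ and choose a surjection $Y \to X_\Delta$ from a lattice with
trivial $\Delta$-action. Let $\tilde{\mc T}$ and $\mc C$ be the $F'$-tori with
cocharacter lattices $\tilde X = X \times_{X_\Delta} Y$ and $Y$. We have projections
$q : \tilde{\mc T} \to \mc T$ and $h : \tilde{\mc T} \to \mc C$. The tori $\mc C$ and
$\ker(q)$ are split. The kernel of $\tilde X \to Y$ is spanned by the elements
$\sigma x - x$ with $\sigma\in\Delta$ and $x \in \tilde X$.

Let $t \in \tilde{\mc T}(F')$ with $h(t) \in Y \otimes F'^\times_s$. We claim that
$\chi'(q(t))=1$. The $\Delta$-module $L^\times$ is cohomologically trivial, and hence so
is $\tilde X\otimes L^\times$ \cite[IX.5 and X.7]{Ser}. Thus $t = N_{L/K'}(u)$ for some
$u \in \tilde X \otimes L^\times$. As $\Delta$ has no ramification jumps below $\ell$,
the norm induces an injection $L^\times/L_\ell^\times \to K'^\times/K'^\times_s$
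\cite[V.6, Propositions 8 and 9]{Ser}. So $h(u) \in Y\otimes L_\ell^\times$. Since
$\tilde X \to Y$ splits as a map of abelian groups, $u$ is a product of an element of
$\tilde X\otimes L_\ell^\times$ and elements $(\sigma x - x)\otimes y$ with
$y \in L^\times$. Now
\[
N_{L/K'}\big((\sigma x - x)\otimes y\big) = N_{L/K'}\big(x \otimes \sigma^{-1}(y)/y\big)
\quad\text{and}\quad \sigma^{-1}(y)/y \in L_\ell^\times .
\]
Hence $q(t)$ lies in \eqref{eq:norms}, which proves the claim.

By the claim $\chi'\circ q = \eta\circ h$, for a character $\eta$ of $\mc C(F')$ that is
trivial on $Y\otimes F'^\times_s$. The parameter of $\eta$ is trivial on
$\mb W_{F'}^s$, so $\varphi_\chi$ has trivial image in
$H^1(\mb W_{F'}^s,\tilde T^\vee)$. We conclude with Lemma \ref{lem:inj}.
\end{proof}

The opposite estimate rests on a vanishing result in the Brauer group. For a cyclic
extension it reduces to the fact that units beyond the last ramification jump are
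norms.

\begin{lem}\label{lem:Brauer}
Let $E/F$ be a finite Galois extension with group $\Gamma$, and let $r>0$ be such that
$\Gamma^{r+}=1$. Let $z$ be a 2-cocycle of $\Gamma$ with values in $E_r^\times$, whose
class in $H^2(\Gamma^r, E_r^\times/E_{r+}^\times)$ is trivial. Then the class of $z$ in
$H^2(\Gamma,E^\times)$ is trivial.
\end{lem}
\begin{proof}
After changing $z$ by the coboundary of an $E_r^\times$-valued cochain, we may assume
that $z$ is normalized and that $z(\sigma,\tau) \in E_{r+}^\times$ for
$\sigma,\tau\in\Gamma^r$.

Write $r = \Phi_{E/F}(\ell)$, with $\ell>0$. For $\sigma\neq 1$ we have
$i(\sigma)\leq\ell$, with equality only if $\sigma\in\Gamma^r$. For a subgroup
$\Delta\subset\Gamma$ put $c(\Delta) = \sum_{\sigma\in\Delta\setminus\{1\}} i(\sigma)$,
and let $c = c(\Gamma)$. Then $r = c+\ell$. The formula for the different
\cite[III.3, Proposition 7 and IV.1, Proposition 4]{Ser} shows that
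\begin{equation}\label{eq:trace}
v\big(\Tr_{E^\Delta/F}(y)\big) \geq v(y) + c - c(\Delta) \qquad (y \in E^\Delta),
\end{equation}
and that there exists $a \in E$ with $\Tr_{E/F}(a)=1$ and $v(a) = -c$.

Let $\mc A = \bigoplus_\sigma E u_\sigma$ be the crossed product algebra, with
$u_\sigma y = \sigma(y)u_\sigma$ and $u_\sigma u_\tau = z(\sigma,\tau)u_{\sigma\tau}$. We
must show that $\mc A$ is split. Right multiplication by
$\varepsilon = \sum_\sigma a u_\sigma$ is $E$-linear, with matrix
\[
m_{\sigma,\tau} = \sigma(a)\, z(\sigma,\sigma^{-1}\tau).
\]
For $S\subset\Gamma$, let $d(S)$ be the principal minor of this matrix on $S$. The
cocycle relation gives
$\gamma(m_{\sigma,\tau}) = z(\gamma,\sigma)\, m_{\gamma\sigma,\gamma\tau}\,
z(\gamma,\tau)^{-1}$, so $\gamma(d(S)) = d(\gamma S)$. Therefore $\sum_{|S|=k} d(S)$ is a
sum of terms $\Tr_{E^\Delta/F}(d(S))$, where $S$ runs through representatives for left
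translation and $\Delta$ is the stabilizer of $S$. We choose the representatives with
$1\in S$, so that $\Delta\subset S$.

Let $k\geq 2$. Take the factor $\sigma(a)$ out of each row of the minor, and subtract
one row from all the others. This shows that
\begin{equation}\label{eq:minor}
v(d(S)) \geq (k-1)r - kc,
\end{equation}
with strict inequality if $S\subset\Gamma^r$. By \eqref{eq:trace} and \eqref{eq:minor},
\[
v\big(\Tr_{E^\Delta/F}(d(S))\big) \geq (k-1)\ell - c(\Delta) \geq 0 .
\]
The second inequality is strict unless $S=\Delta\subset\Gamma^r$, and in that case the
first one is strict. For $k=1$ the sum of the minors is $\Tr_{E/F}(a)=1$.

Thus the characteristic polynomial of $(m_{\sigma,\tau})$ lies in $\mf o_F[X]$ and is
congruent to $X^{n}-X^{n-1}$ modulo $\varpi$, where $n=|\Gamma|$. By Hensel's lemma it
has a simple root in $F$. The associated projector is an idempotent in
$F[\varepsilon]\subset\mc A$, which generates a left ideal of dimension one over $E$.
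So $\mc A$ has a module of dimension $n$ over $F$, and it is split.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\mc T$ be an $F$-torus, $\chi$ a character of $T$ and $r>0$. If
$\dep(\varphi_\chi)\leq r$ and $\chi$ is trivial on $T^\tm_r$, then $\chi$ is trivial on
$T_r$.
\end{prop}
\begin{proof}
After twisting $\chi$ by a character that is trivial on the maximal compact subgroup of
$T$, we may assume that $\chi$ has finite order. By Proposition \ref{prop:upper} this
does not affect the hypotheses. Then $\varphi_\chi$ comes from $H^1(\mb W_F,T^\vee[n])$
for some $n$. So it is represented by a cocycle $\varphi$ of $\Gal(L/F)$, for a finite
Galois extension $L/F$ that splits $\mc T$. As $\dep(\varphi_\chi)\leq r$, we can arrange
that $\varphi = 1$ on $\Delta = \Gal(L/F)^{r+}$. Put $E=L^\Delta$, $\Gamma=\Gal(E/F)$ and
$M = X_*(\mc T)_\Delta$. Then $\Gamma^{r+}=1$, and $\varphi$ is a cocycle of $\Gamma$ with
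values in $(T^\vee)^\Delta = \Hom(M,\C^\times)$.

Choose a $\Gamma$-lattice $Y$ and $Y \to M$ as in Lemma \ref{lem:lattices}(c). Let
$\mc C$ and $\tilde{\mc T}$ be the $F$-tori with cocharacter lattices $Y$ and
$X_*(\mc T)\times_M Y$, with projections $q:\tilde{\mc T}\to\mc T$ and
$h:\tilde{\mc T}\to\mc C$. Viewing $\varphi$ as a cocycle with values in $C^\vee$, we
obtain a character $\eta$ of $C$ with $\chi\circ q=\eta\circ h$. The kernel of $q$ is
induced. By Proposition \ref{prop:exact} it suffices to prove that $\eta(h(t))=1$ for
all $t\in\tilde T_r$.

Lift $\varphi$ to a cochain $b:\Gamma\to X^*(\mc C)\otimes\C$ along
$C^\vee \cong X^*(\mc C)\otimes\C/\Z$. Its coboundary $\beta = \partial b$ is a 2-cocycle
with values in $X^*(\mc C)$. Put $z(\sigma,\tau) = \beta(\sigma,\tau)(h(t)) \in E^\times$.
On characters of finite order the LLC is given by the Tate--Nakayama pairing, that is,
\begin{equation}\label{eq:TN}
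\eta(h(t)) = \exp\big(\pm 2\pi \sqrt{-1} \; \mr{inv}_F [z]\big).
\end{equation}
(For $\mathbb G_m$ this is \cite[XIV.1, Proposition 3]{Ser}, and for induced tori it
follows with Shapiro's lemma. The general case follows by functoriality, on extending
$\eta$ to a character of finite order of an induced torus containing $\mc C$.)

By (T2), $z$ takes values in $E_r^\times$. Let
$\mr{res} : X^*(\mc C)\to X^*(\tilde{\mc T}^\tm)$ be the map given by $h$. The character
$\chi\circ q$ is trivial on $\tilde T^\tm_r$. Since the LLC preserves depths for the tame
torus $\tilde{\mc T}^\tm$, the image of $\varphi$ in its dual group is trivial on
$\Gamma^r$. This means that $\mr{res}(b(\sigma)) \in X^*(\tilde{\mc T}^\tm)$ for
$\sigma\in\Gamma^r$. So $\mr{res}\circ\beta$ is trivial in
$H^2(\Gamma^r,X^*(\tilde{\mc T}^\tm))$. By Lemma \ref{lem:tame}, the homomorphism
\[
X^*(\tilde{\mc T}) \to L_r^\times/L_{r+}^\times :\; \lambda\mapsto\lambda(t)
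\]
factors through $X^*(\tilde{\mc T}^\tm)$. Hence $z$ is trivial in
$H^2(\Gamma^r,L_r^\times/L_{r+}^\times)$. The coefficients form an $\mathbb F_p$-vector
space with trivial action, of which $E_r^\times/E_{r+}^\times$ is a direct summand. Thus
Lemma \ref{lem:Brauer} applies, and $\eta(h(t))=1$ by \eqref{eq:TN}.
\end{proof}

\begin{thm}\label{thm:tori}
Let $\mc T$ be an $F$-torus that splits over a finite Galois extension $E/F$. For every
character $\chi$ of $T$,
\[
\dep(\bar\varphi_\chi) \leq \dep(\chi) \leq \dep(\varphi_\chi) \leq \Phi_{E/F}(\dep \chi).
\]
The middle inequality is an equality if and only if
$\dep(\bar\varphi_\chi)=\dep(\varphi_\chi)$.
\end{thm}
\begin{proof}
The class $\bar\varphi_\chi$ is the parameter of $\chi|_{T^\tm}$. By
\cite[Theorem 7.10]{Yu1} and (T1), we have
$\dep(\bar\varphi_\chi) = \dep(\chi|_{T^\tm}) \leq \dep(\chi)$. Clearly
$\dep(\bar\varphi_\chi) \leq \dep(\varphi_\chi)$, so Proposition \ref{prop:lower} applies
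to every $r>\dep(\varphi_\chi)$. This gives the second inequality, and Proposition
\ref{prop:upper} gives the third. If $\dep(\bar\varphi_\chi)<\dep(\varphi_\chi)$, then
Proposition \ref{prop:lower} also applies to $r=\dep(\varphi_\chi)$, and $\dep(\chi)<r$ by
(T3). Otherwise the first three terms are equal.
\end{proof}

\begin{rem}\label{rem:induced}
The statement \cite[Theorem A]{Mis} amounts to $\dep(\chi) = \sup_f \dep(\chi\circ f)$,
where $f$ runs through the homomorphisms from induced $F$-tori to $\mc T$. This would
shorten the above proofs, but it does not hold for all tori. Let $p=2$, let $E/F$ be
totally ramified with group $\Gamma=(\Z/2\Z)^2$, and let $\mc T$ be the norm one torus.
The subgroup $N = N_{E/F}(\mc T(E))$ of $T$ is generated by the elements $\sigma(y)/y$
with $y \in E^\times$, and
\[
T/N = \hat H^{-1}(\Gamma,E^\times) \cong \hat H^{-3}(\Gamma,\Z) = \Z/2\Z .
\]
Every $f$ maps $F$-points into $N$, because its values are products of elements
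$\prod_\sigma\sigma(y)^{n_\sigma}$ with $\sum_\sigma n_\sigma=0$. On the other hand $N$
surjects onto $T/T_0 = X_*(\mc T)_\Gamma$. So the quadratic character of $T/N$ is
nontrivial on $T_0$, hence on $T_{0+}$, while all its pullbacks are trivial.
\end{rem}

\section{Depths of characters of reductive $p$-adic groups}

Let $x\in\mc B(\mc G,F)$. Choose a maximal $K$-split torus, defined over $F$, whose
apartment in $\mc B(\mc G,K)$ contains $x$. As $\mc G$ is quasi-split over $K$, its
centralizer $\mc T'$ is a maximal $F$-torus, and $\mc T'_\Sc$ is induced over $K$. The
group $\mc G(K)_{x,r}$ is generated by $\mc T'(K)_r$ and the affine root groups $U_\psi$
with $\psi(x)\geq r$. It meets $\mc T'(K)$ in $\mc T'(K)_r$. Finally
$G_{x,r} = G\cap\mc G(K)_{x,r}$, which is a pro-$p$ group for $r>0$. For all this we refer
to \cite[\S 7.3, \S 9.8 and Chapter 13]{KaPr}.

\begin{prop}\label{prop:image}
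For every $r>0$ there is a subgroup $A_r\subset G/G_\Sc$ with the following properties.
\enuma{
\item For every maximal $F$-torus $\mc T$, the image of $T_r$ in $G/G_\Sc$ is contained
in $A_r$. It equals $A_r$ if $\mc T_\Sc$ is weakly induced.
\item For every $x\in\mc B(\mc G,F)$, the image of $G_{x,r}$ in $G/G_\Sc$ equals $A_r$.
}
\end{prop}
\begin{proof}
Choose a $z$-extension $1\to\mc D\to\tilde{\mc G}\to\mc G\to 1$. Thus $\mc D$ is a central
induced torus and $\tilde{\mc G}_\der=\mc G_\Sc$. Put $\mc C=\tilde{\mc G}/\mc G_\Sc$. Since
$H^1(F,\mc G_\Sc)=1$ \cite{BrTi}, we have $C=\tilde G/G_\Sc$. Let $A_r$ be the image of
$C_r$ under the resulting map $C\to G/G_\Sc$.

(a) Let $\tilde{\mc T}$ be the preimage of $\mc T$ in $\tilde{\mc G}$. By Proposition
\ref{prop:exact}, $\tilde T_r\to T_r$ is onto. The surjection $\tilde{\mc T}\to\mc C$ has
kernel $\mc T_\Sc$ and sends $\tilde T_r$ into $C_r$. If $\mc T_\Sc$ is weakly induced, it
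sends $\tilde T_r$ onto $C_r$, again by Proposition \ref{prop:exact}.

(b) The image of $G_{x,r}$ contains that of $T'_r$, which is $A_r$ by part (a). The
groups $\tilde{\mc G}$ and $\mc G$ have the same affine root groups. So Proposition
\ref{prop:exact} for $\mc T'$ gives an exact sequence
\[
1\to\mc D(K)_r\to\tilde{\mc G}(K)_{x,r}\to\mc G(K)_{x,r}\to 1 .
\]
By (T4), $\tilde G_{x,r}\to G_{x,r}$ is onto. The map $\tilde{\mc G}\to\mc C$ kills all root
groups, so it sends $\tilde G_{x,r}$ into $C_r$.
\end{proof}

The next lemma removes the condition that $\chi$ is trivial on $G_\Sc$.

\begin{lem}\label{lem:power}
There is an integer $m$ prime to $p$ such that $\chi^m$ is trivial on the image of
$G_\Sc$, for every character $\chi$ of $G$.
\end{lem}
\begin{proof}
The group $G_\Sc$ is a product of groups $\mc G_j(F_j)$, with $F_j/F$ finite and $\mc G_j$
simply connected and absolutely almost simple. If $\mc G_j$ is isotropic, then
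$\mc G_j(F_j)$ is perfect, by the solution of the Kneser--Tits problem over local fields
\cite{PrRa}. Otherwise $\mc G_j(F_j) \cong \mr{SL}_1(D)$ for a division algebra $D$
\cite{BrTi}. Its commutator subgroup is $\mr{SL}_1(D)\cap(1+\mf p_D)$ \cite{Rie}, which has
finite index prime to $p$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\chi$ be a character of $G$ and let $r\geq 0$.
\enuma{
\item For every $x\in\mc B(\mc G,F)$, we have $G_{x,r+}\subset\ker(\chi)$ if and only if
$\dep(\chi)\leq r$.
\item For every maximal $F$-torus $\mc T \subset \mc G$ we have
$\dep(\chi|_T)\leq\dep(\chi)$, with equality if $\mc T_\Sc$ is weakly induced.
}
In particular, each of the four conditions in Theorem \ref{thm:B} is equivalent to
$\dep(\chi)\leq r$.
\end{thm}
\begin{proof}
With $m$ as in Lemma \ref{lem:power}, $\chi$ and $\chi^m$ are trivial on the same pro-$p$
subgroups of $G$. So we may assume that $\chi$ is a character of $G/G_\Sc$. By Proposition
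\ref{prop:image}(b), $\chi$ kills $G_{x,s}$ if and only if it kills $A_s$, for any $x$ and
any $s>0$. This proves (a). Part (b) then follows from Proposition \ref{prop:image}(a).
\end{proof}

We pass to the Galois side and abbreviate $Z=Z(G^\vee)$. For a maximal $F$-torus $\mc T$
we have $\pi_1(\mc G) = X_*(\mc T)/X_*(\mc T_\Sc)$, and dually $Z\subset T^\vee$. By the
construction of \eqref{eq:Langlands}, the parameter of $\chi_\varphi|_T$ is the image of
$\varphi$ in $H^1(\mb W_F,T^\vee)$, see the proof of \cite[Lemma 3.2]{SoXu}.

We need two general facts. Firstly, $H^1(\mb W_F,Z)\to H^1(\mb I_F,Z)^{\Fr}$ is onto,
because $\mb W_F/\mb I_F\cong\Z$. Secondly, $H^1(\mb I_F,Z)$ is a torsion group, and a
class in it is trivial on $\mb P_F$ if and only if its $p$-primary component is trivial.
This holds because $\mb P_F$ is a Sylow pro-$p$ subgroup of $\mb I_F$. Both facts also
apply to $T^\vee$.

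\begin{lem}\label{lem:exist}
Let $V\neq 1$ be a $\mb W_F$-stable subgroup of $Z$ that is killed by $p$. There exists
$\varphi\in H^1(\mb W_F,Z)$ of positive depth, whose restriction to $\mb I_F$ comes from
$H^1(\mb I_F,V)$.
\end{lem}
\begin{proof}
Put $B=H^1(\mb I_F,V)$ and let $Q$ be the kernel of $B\to H^1(\mb I_F,Z)$. It is a quotient
of $(Z/V)^{\mb I_F}$ that is killed by $p$, so it is finite. By the two facts above it
suffices to show that $(B/Q)^\Fr\neq 0$. If this fails, then $B^\Fr=Q^\Fr$ and $Q_\Fr$
embeds in $B_\Fr$. As $|Q^\Fr| = |Q_\Fr|$, we find that $B^\Fr$ is finite and
$|B^\Fr|\leq|B_\Fr|$. By the Hochschild--Serre spectral sequence,
\[
|H^1(F,V)| = |H^0(F,V)|\cdot|B^\Fr| \qquad\text{and}\qquad |B_\Fr|\leq|H^2(F,V)| .
\]
In characteristic zero this contradicts Tate's formula
$|H^1|=|H^0|\cdot|H^2|\cdot|V|^{[F:\Q_p]}$ \cite[Theorem 7.3.1]{NSW}.

In characteristic $p$ it is impossible because $H^1(F,V)$ is infinite. Indeed, by
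Artin--Schreier theory $H^1(F,V)$ is the cokernel of $\tau-1$ on the nonzero $F$-vector
space $(V\otimes F_s)^{\Gal(F_s/F)}$, where $\tau$ is the $p$-th power map of $F_s$. For the
sup norm and $R \geq 1$, only the ball of radius $R^{1/p}$ is mapped by $\tau-1$ into the
ball of radius $R$. Counting modulo the unit ball and letting $R \to \infty$, we see that
the cokernel is infinite.
\end{proof}

\begin{thm}\label{thm:Galois}
Let $E/F$ be a finite Galois extension such that $\mb W_E$ acts trivially on $Z(G^\vee)$.
\enuma{
\item For all $\varphi\in H^1(\mb W_F,Z(G^\vee))$,
\[
\dep(\bar\varphi)\leq\dep(\chi_\varphi)\leq\dep(\varphi)\leq\Phi_{E/F}(\dep\chi_\varphi).
\]
The middle inequality is an equality if and only if $\dep(\bar\varphi)=\dep(\varphi)$.
\item $\chi_\varphi$ has depth zero if and only if
$\varphi\in H^1(\mb W_F/\mb P_F,Z(G^\vee)^{\mb P_F})$.
\item We have $\dep(\chi_\varphi)=\dep(\varphi)$ for all $\varphi$ if and only if $\mb P_F$
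acts trivially on $\pi_1(\mc G)\otimes\Z_p$.
}
\end{thm}
\begin{proof}
(a) Put $M=\pi_1(\mc G)$, and choose $Y\to M$ as in Lemma \ref{lem:lattices}(c) for
$\Gal(E/F)$. Let $\mc C$ be the torus with cocharacter lattice $Y$. It splits over $E$ and
$Z\subset C^\vee$. Let $\eta$ be the character of $C$ whose parameter $\varphi_\eta$ is the
image of $\varphi$. By Theorem \ref{thm:tori} it suffices to show that the three depths in
question equal their counterparts for $\eta$.

The torus with cocharacter lattice $X_*(\mc T')\times_M Y$ surjects onto $\mc T'$ and onto
$\mc C$, in both cases with weakly induced kernel. The pullbacks of $\chi_\varphi|_{T'}$
and of $\eta$ to this torus have the same parameter, so they are equal. By Theorem
\ref{thm:main} and Proposition \ref{prop:exact},
\[
\dep(\chi_\varphi)=\dep(\chi_\varphi|_{T'})=\dep(\eta).
\]
Lemma \ref{lem:inj} gives $\dep(\varphi)=\dep(\varphi_\eta)$. Finally
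$Y^{\mb P_F}\to M^{\mb P_F}$ is onto, so $Z_{\mb P_F}$ embeds in $(C^\vee)_{\mb P_F}$. As
$\mb P_F$ acts trivially on these groups, $\dep(\bar\varphi)=\dep(\bar\varphi_\eta)$.

(b) By part (a), $\dep(\chi_\varphi)=0$ if and only if $\dep(\varphi)=0$. Now use the
inflation-restriction sequence.

(c) The kernel $Z'$ of $Z\to Z_{\mb P_F}$ is dual to $M/M^{\mb P_F}$. So the condition says
that $Z'$ is finite of order prime to $p$. In that case $H^1(\mb W_F^r,Z')=1$ for $r>0$,
hence $\dep(\bar\varphi)=\dep(\varphi)$ for all $\varphi$. Otherwise Lemma \ref{lem:exist},
with $V=Z'[p]$, yields $\varphi$ with $\dep(\bar\varphi)=0<\dep(\varphi)$. In both cases
part (a) finishes the proof.
\end{proof}

We say that a maximal $F$-torus $\mc T$ \emph{detects depth zero} if $\dep(\chi|_T)=0$
implies $\dep(\chi)=0$, for all characters $\chi$ of $G$. We say that it \emph{detects
every depth} if $\dep(\chi|_T)=\dep(\chi)$ for all $\chi$.

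\begin{thm}\label{thm:test}
Let $\mc T$ be a maximal $F$-torus of $\mc G$.
\enuma{
\item Let $Q$ be the finite group
$\mr{coker}\big((T^\vee)^{\mb I_F}\to(T^\vee/Z(G^\vee))^{\mb I_F}\big)$. Then $\mc T$
detects depth zero if and only if $p\nmid|Q^\Fr|$.
\item Suppose that $\mb P_F$ acts trivially on $\pi_1(\mc G)\otimes\Z_p$. Then $\mc T$
detects every depth if and only if
$X_*(\mc T)^{\mb P_F}\otimes\Z_p\to\pi_1(\mc G)\otimes\Z_p$ is surjective.
}
\end{thm}
\begin{proof}
By Lemma \ref{lem:power} it suffices to consider the characters $\chi_\varphi$.

(a) The group $Q$ is the kernel of $H^1(\mb I_F,Z)\to H^1(\mb I_F,T^\vee)$. Let $\varphi_p$
be the $p$-primary component of $\varphi|_{\mb I_F}$. By Theorem \ref{thm:Galois}(b),
$\dep(\chi_\varphi)=0$ if and only if $\varphi_p=1$. In the same way
$\dep(\chi_\varphi|_T)=0$ if and only if $\varphi_p\in Q$. Every $p$-primary element of
$H^1(\mb I_F,Z)^\Fr$ occurs as some $\varphi_p$, and the claim follows.

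(b) The condition says that the kernel $Z''$ of $Z\to(T^\vee)_{\mb P_F}$ is finite of order
prime to $p$. If so, then $\varphi$ has the same depth as its image in
$H^1(\mb W_F,(T^\vee)_{\mb P_F})$. Hence
\[
\dep(\varphi)\leq\dep(\chi_\varphi|_T)\leq\dep(\chi_\varphi)\leq\dep(\varphi)
\]
by Theorems \ref{thm:tori}, \ref{thm:main} and \ref{thm:Galois}. Otherwise let $\varphi$ be
given by Lemma \ref{lem:exist} with $V=Z''[p]$, and put $r=\dep(\varphi)>0$. Then
$\dep(\chi_\varphi)=r$ by Theorem \ref{thm:Galois}(c). But $\chi_\varphi$ has depth zero on
$T^\tm$, so $\dep(\chi_\varphi|_T)<r$ by Proposition \ref{prop:lower} and (T3).
\end{proof}

For example, a maximal torus $\prod_j E_j^\times$ of $\mr{GL}_n(F)$ detects every depth if
and only if at least one $E_j/F$ is tamely ramified.

\section{Functoriality and the choice of filtration}

The proof of \cite[Theorem 3.4]{SoXu} places $T_{0+}$ inside the pro-unipotent radical of
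an Iwahori subgroup, by means of the Bruhat--Tits fixed point theorem. To reach all depths
we apply the fixed point theorem over the fields $K_e$. We need the following facts, of
which the first two also hold over $K_e$.
\begin{enumerate}
\item[(G1)] $\mc G(K)_{x,0}$ is the stabilizer of $x$ in the kernel of the Kottwitz
homomorphism, and this kernel is functorial in $\mc G$
\cite[Proposition 7.7.5 and \S 11.5]{KaPr}.
\item[(G2)] $\mc G(K)_{x,r}$ is the group of $\mf o$-points of a smooth affine model of
$\mc G$, whose $n$-th congruence subgroup is $\mc G(K)_{x,r+n}$ \cite[\S 8]{Yu2},
\cite[\S 8.5]{KaPr}. Over $K_e$ the $n$-th congruence subgroup is $\mc G(K_e)_{x,r+n/e}$.
\item[(G3)] $\mc B(\mc G,K_e)^{\Gal(K_e/F)}=\mc B(\mc G,F)$ \cite{Pra}, and
$\mc G(K)_{x,0}\subset\mc G(K_e)_{x,0}$. If the centralizer of a maximal $K$-split torus is
induced over $K$, then $\mc G(K)\cap\mc G(K_e)_{x,r}=\mc G(K)_{x,r}$ for $r>0$
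\cite[\S 12.9]{KaPr}. (By the Iwahori factorization this is a statement about root groups
and about that torus, where it is (T2).)
\end{enumerate}

\begin{thm}\label{thm:funct}
Let $f:\mc H\to\mc G$ be a homomorphism of connected reductive $F$-groups and let
$y\in\mc B(\mc H,F)$. There exists $x\in\mc B(\mc G,F)$ such that
$f(\mc H(K)_{y,r})\subset\mc G(K)_{x,r}$ for all $r\geq 0$.
\end{thm}
\begin{proof}
Let $e$ be prime to $p$. The group $f(\mc H(K_e)_{y,0})$ is bounded and stable under
$\Gal(K_e/F)$. The same holds for its orbit through a point of $\mc B(\mc G,F)$. The
circumcentre $x_e$ of this orbit is fixed by $f(\mc H(K_e)_{y,0})$, and it lies in
$\mc B(\mc G,F)$ by (G3). We claim that
\begin{equation}\label{eq:approx}
f(\mc H(K)_{y,s})\subset\mc G(K)_{x_e,s} \qquad\text{for all } s\in[0,1]\cap\tfrac1e\Z .
\end{equation}
For $s=0$ this follows from (G1), and then for $s=1$ from (G2) and (E).

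Let $0<s<1$. Put $\mc H_1=\mc H_\Sc$. Let $\mc H_2$ be the induced torus $\mc R$ of
\eqref{eq:gen}, for the maximal torus of $\mc H$ that is used to define $\mc H(K)_{y,s}$.
Then $\mc H(K)_{y,s}$ is generated by $\mc H(K)_{y,1}$ and the images of the groups
$\mc H_j(K)_{y,s}$, where $y$ is ignored for $j=2$.

By \cite[Proposition-D\'efinition 3.1]{CoTh} there is a central extension
\[
1\to\mc S\to\mc G^\flat\to\mc G\to 1
\]
such that $\mc S$ is a torus with $X_*(\mc S)$ coflasque, $\mc G^\flat_\der=\mc G_\Sc$, and
$\mc G^\flat/\mc G_\Sc$ is induced. The preimage of $\mc T'$ in $\mc G^\flat$ is an extension
of two induced $K$-tori. It is therefore induced, by Lemma \ref{lem:lattices}(b). So the
last part of (G3) applies to $\mc G^\flat$, as well as to $\mc H_1$ and $\mc H_2$.

The pullback of this extension to $\mc H_j$ splits. For $j=1$ the reason is that $\mc H_1$
is simply connected, and for $j=2$ it is Lemma \ref{lem:lattices}(b). Hence
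$\mc H_j\to\mc G$ lifts to a $K$-homomorphism $f_j:\mc H_j\to\mc G^\flat$. The group
$f_j(\mc H_j(K_e)_{y,0})$ fixes $x_e$, so it lies in $\mc G^\flat(K_e)_{x_e,0}$ by (G1). We
pass to the $es$-th congruence subgroups over $K_e$ and use (G3). This gives
\[
f_j(\mc H_j(K)_{y,s})\subset\mc G^\flat(K)\cap\mc G^\flat(K_e)_{x_e,s}=\mc G^\flat(K)_{x_e,s}.
\]
By (T1) the last group maps into $\mc G(K)_{x_e,s}$. This proves \eqref{eq:approx}.

Write $x_e=g_e z_e$, with $g_e\in G$ and $z_e$ in the closure of a fixed chamber of
$\mc B(\mc G,F)$. That closure is compact, so $z_e$ converges to a point $z$ along some
sequence $e\to\infty$. By (T3) and the discreteness of the set of affine roots, there is a
finite set $J\subset[0,1]$ such that for every $r\in[0,1]$ we have
$\mc H(K)_{y,r}=\mc H(K)_{y,u}$ for some $u\in J$ with $u\geq r$. Put
$u_e=\lfloor eu\rfloor/e$. For large $e$ in our sequence and all $u\in J$, we have
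$\mc T'(K)_{u_e}=\mc T'(K)_u$, and every affine root with $\psi(z_e)\geq u_e$ satisfies
$\psi(z)\geq u$. Here $\mc T'$ belongs to an apartment that contains the fixed chamber. Thus
$\mc G(K)_{z_e,u_e}\subset\mc G(K)_{z,u}$. Fix such an $e$ and put $x=g_ez$. By
\eqref{eq:approx},
\[
f(\mc H(K)_{y,u})\subset f(\mc H(K)_{y,u_e})\subset\mc G(K)_{x_e,u_e}\subset\mc G(K)_{x,u}
\qquad (u\in J).
\]
This proves the theorem for $r\in[0,1]$. The general case follows from (G2) and (E).
\end{proof}

Finally we consider the original filtration $T_r^\std = T_0\cap\mc T(F)_r^\nv$ of Moy and
Prasad, and the associated depth $\dep^\std$. By (T2) we have $\dep^\std\geq\dep$ on every
torus. For tame $\mc G$ both filtrations lead to the same groups $G_{x,r}$, so only the
depths on wild maximal tori are affected.

Take $G=\mr{PGL}_2(\Q_2)$ and $\chi=\eta\circ\det$, where $\eta$ is the quadratic character
attached to $\Q_2(\sqrt{-1})$. Then $\dep(\chi)=1$. In the maximal torus
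$T=\Q_2(\sqrt2)^\times/\Q_2^\times$, the element $t=1+\sqrt2$ lies in $T_0$ and satisfies
\[
v\Big(\frac{1-\sqrt2}{1+\sqrt2}-1\Big)=\frac32, \qquad \chi(t)=\eta(-1)=-1 .
\]
So $\dep^\std(\chi|_T)\geq 3/2$. The general picture for tame groups is as follows.

\begin{prop}\label{prop:std}
Let $\mc G$ be tame.
\enuma{
\item If $p\nmid|\pi_1(\mc G_\der)|$, then Theorem \ref{thm:main} also holds for
$\dep^\std$.
\item If $p$ divides $|\pi_1(\mc G_\der)|$, then over some finite tame extension of $F$
there exist a character $\chi$ and a maximal torus $\mc T$ with
$\dep^\std(\chi|_T)>\dep(\chi)$. If $F$ has characteristic $p$, then $\chi$ can be chosen
such that $\dep^\std(\chi|_T)$ is unbounded as $\mc T$ varies.
}
\end{prop}
\begin{proof}
(a) The group $\pi_1(\mc G_\der)$ is the torsion subgroup of $\pi_1(\mc G)$, so it is dual
to $Z/Z^\circ$. After replacing $\chi$ by a power with exponent prime to $p$, we may assume
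that $\chi=\chi_\varphi$ with $\varphi\in H^1(\mb W_F,Z^\circ)$. Then $\chi$ is the pullback
of the character $\eta$ of the tame torus $\mc C=\mc G/\mc G_\der$ with parameter
$\varphi$. As $\mb P_F$ acts trivially on $Z$, Theorem \ref{thm:Galois}(c) gives
$\dep(\eta)=\dep(\varphi)=\dep(\chi)$. By (T2), $T_r^\std$ maps into $C_r$ for $r>0$. Hence
$\dep(\chi|_T)\leq\dep^\std(\chi|_T)\leq\dep(\chi)$ for every $\mc T$, which suffices.

(b) We may assume that $\mc G$ has a split maximal torus, with cocharacter lattice $X$ and
Weyl group $W$. The stabilizer of an alcove in $X\rtimes W$ maps isomorphically onto
$\pi_1(\mc G)$. Let $(\mu,w)$ be an element of order $p$ in it. Then $w$ has order $p$, we
have $\sum_{j=0}^{p-1}w^j\mu=0$, and $\mu$ has order $p$ in $\pi_1(\mc G)$. There are a power
$d\geq 1$ of $p$ and a homomorphism $\kappa:\pi_1(\mc G)\to\Z/pd\Z$ with $\kappa(\mu)=d$.
Choose an integer $b>pd$ prime to $p$. In characteristic zero, replace $F$ by a tame
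extension, and renormalize $v$, so that $v(p)>b$.

Now $\mf o_F/\varpi^{b+1}$ is a truncated polynomial ring in $\varpi$ over the residue
field. Hence there are characters $\eta$ and $\omega$ of $F^\times$ such that
\[
\eta^{pd}=1,\quad \dep(\eta)=d,\quad \eta^d(1+\varpi)\neq 1,\qquad
\omega^p=1,\quad\dep(\omega)=b .
\]
View $\eta$ as a character of $\mb W_F$. Define $\varphi:\mb W_F\to Z$ by
$\nu(\varphi(\gamma))=\eta(\gamma)^{\kappa(\nu)}$ for $\nu\in\pi_1(\mc G)$, and put
$\chi=\chi_\varphi$. Then $\dep(\chi)\leq d$ by Theorem \ref{thm:Galois}.

Let $E/F$ be the cyclic extension of degree $p$ defined by $\omega$. Its nontrivial
automorphisms satisfy $i(\sigma)=b/p$. In the Tits group of $\mc G_\Sc$, the element $w$ has
a lift $n\in G_\Sc$ of order $p$, or of order $4$ when $p=2$ and $\mr{char}(F)=0$. In the
latter case $\omega(-1)=1$, so $\omega$ is the square of a character. In both cases an
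isomorphism $\Gal(E/F)\cong\langle w\rangle$ lifts to a homomorphism
$\Gal(F_s/F)\to\langle n\rangle$. This cocycle is trivial in $H^1(F,\mc G_\Sc)=1$. It
therefore yields a maximal $F$-torus $\mc T \subset \mc G$ with $X_*(\mc T)=X$, on which
$\Gal(E/F)$ acts through $\langle w\rangle$.

Consider $f=N_{E/F}\circ\mu:E^\times\to T$. For $\lambda\in X^*(\mc T)$ we have
$\lambda(f(y))=\prod_\sigma\sigma(y)^{\langle\lambda,\sigma\mu\rangle}$. The exponents sum to
zero, so this element lies in $E^\times_{b/p}$. Since $f(E_{0+}^\times)\subset T_0$, we get
$f(E^\times_{0+})\subset T^\std_{b/p}$. By \cite[Proposition 2.1]{SoXu},
$\chi\circ f=\eta^d\circ N_{E/F}$. This character is nontrivial on $E_{0+}^\times$, because
$N_{E/F}(E^\times_{0+})=F_1^\times\cap\ker(\omega)$ surjects onto $F_1^\times/F_b^\times$.
Thus
\[
\dep^\std(\chi|_T)\geq b/p>d\geq\dep(\chi).
\]
In characteristic $p$ we can let $b$ tend to infinity without changing $F$ or $\chi$.
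\end{proof}

\end{document}
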